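\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\ran}{\mathcal{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\iprod}[2]{\langle#1,#2\rangle}

\title{A Short Proof of the Robustness of\\ Strong Stability of Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-8ex}

\begin{abstract}
We give a short proof of Paunonen's theorem on finite rank perturbations of a strongly stable Hilbert space semigroup whose resolvent has finitely many singularities, of polynomial order, on the imaginary axis. The perturbed resolvent applied to a vector is dominated by the original resolvent applied to finitely many vectors. This comparison gives boundedness, strong stability and the resolvent estimate together, without the Arendt--Batty--Lyubich--V\~u Theorem. It also gives the companion theorem on polynomial stability.
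\end{abstract}

\section{Introduction}

A strongly continuous semigroup $T(t)$ on a Hilbert space $X$ is \emph{strongly stable} if $\norm{T(t)x}\to0$ as $t\to\infty$ for every $x\in X$. A perturbation of the generator $A$ can destroy this property however small its operator norm is. Paunonen~\cite{Pau14}, continuing his work on polynomial stability~\cite{Pau12}, showed that strong stability survives a finite rank perturbation $A+BC$ if the resolvent of $A$ has finitely many singularities of polynomial order on $i\R$, is bounded on the rest of the axis, and $B$ and $C$ are small in suitable graph norms. The purpose of this paper is to prove that theorem in full by a simpler argument.

The original proof splits into many cases according to the fractional parts of three exponents. Paunonen later gave a considerably shorter argument for the discrete analogue~\cite{Pau15a}, where $A$ is bounded. Both proofs follow the same plan. They estimate the resolvent separately near the singularities and away from them, exclude boundary eigenvalues by a factorization, obtain boundedness from a resolvent integral criterion of the type in~\cite{Gom99}, and deduce stability from the Arendt--Batty--Lyubich--V\~u Theorem. A variant that allows resolvent growth at infinity is treated in~\cite{Pau15b}. We have not had access to that text, and our comparison is with~\cite{Pau14,Pau15a}.

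To describe our approach, suppose that $A$ is bounded, that $\sigma(A)\cap i\R=\{0\}$, and that $\norm{R(i\omega,A)}=O(\abs{\omega}^{-\beta-\gamma})$ near $0$. Let $BC=\iprod{\cdot}{(-A^*)^\gamma c}(-A)^\beta b$ with $b,c\in X$ small. We show that
\[
\norm{R(\lambda,A+BC)x}\le K\bigl(\norm{R(\lambda,A)x}+\norm{R(\lambda,A)b}\bigr),
\qquad \operatorname{Re}\lambda>0,\quad \norm{x}\le1 .
\]
The right-hand side consists of Laplace transforms of two orbits of $T(t)$, and these orbits are already known to decay. Together with its adjoint version, the inequality therefore gives the decay of the perturbed orbits directly. No Tauberian theorem and no separate proof of boundedness are needed, and the absence of imaginary eigenvalues becomes a consequence of stability instead of a step towards it. The second simplification is in the preliminary resolvent estimates. We replace all of them by one absorption argument, which handles every real exponent at once and allows $A$ to be unbounded.

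Several ingredients are borrowed. The use of the Sherman--Morrison--Woodbury formula, with the moment inequality applied to its two outer factors, comes from~\cite[Sec.~5]{Pau14} and~\cite{Pau15a}. So does the passage from the axis to the half-plane by the resolvent identity. Fractional powers are used to cancel resolvent growth in~\cite{BT10,BCT16,Pau15a}, and our operators $\Phi_k$ are translates of the one used in~\cite{BCT16}. The averaging argument in Section~\ref{sec:stab} is classical, see van Casteren~\cite{vC97}. Reading off stability from resolvent integrals is an idea of Tomilov~\cite{Tom01}, and it is combined with a pointwise resolvent comparison, for a triangular operator matrix, in~\cite[Rem.~2.5]{BT10}. The only results we quote in the proof of the main theorem are textbook facts on semigroups, fractional powers and the Laplace transform.

Section~\ref{sec:main} states the results. Section~\ref{sec:spec} proves the resolvent comparison, and Sections~\ref{sec:stab} and~\ref{sec:pol} apply it to strong and polynomial stability.

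We write $\Dom(A)$, $\ran(A)$, $\rho(A)$ and $\sigma_c(A)$ for the domain, range, resolvent set and continuous spectrum of $A$, and $\C^+$ for the open right half-plane. We abbreviate
\[
R_\lambda=R(\lambda,A)=(\lambda-A)^{-1},\qquad \Lambda=\overline{\C^+}\cap\rho(A).
\]
The semigroup generated by $A+BC$ is $S(t)$. The symbol $\lesssim$ hides a constant that may depend on the operators and exponents involved, but not on the variables $\lambda,\omega,\xi,t$ or on the vectors $u,v,x,y$.

\section{Main Results}\label{sec:main}

We first note that
\begin{equation}\label{eq:inj}
\text{if $T(t)$ is strongly stable, then $i\omega-A$ and $(i\omega-A)^*$ are injective for all $\omega\in\R$.}
\end{equation}
Indeed, a vector $x$ in either kernel satisfies $\abs{\iprod{T(t)x}{x}}=\norm{x}^2$ for all $t\geq 0$. In particular $\sigma(A)\cap i\R\subset\sigma_c(A)$, and the negative powers below are well defined.

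\begin{assumption}\label{ass}
Let $X$ be a Hilbert space, and let $\alpha\ge1$ and $\beta,\gamma\ge0$.
\begin{enumerate}
\item $A$ generates a strongly stable semigroup $T(t)$ on $X$, and $\sigma(A)\cap i\R=\{i\omega_k\}_{k\in I_A}$ is finite. For some $\varepsilon_A,M_A>0$,
\begin{align*}
\abs{\omega-\omega_k}^\alpha\norm{R(i\omega,A)}&\le M_A &&\text{if } 0<\abs{\omega-\omega_k}\le\varepsilon_A,\ k\in I_A,\\
\norm{R(i\omega,A)}&\le M_A &&\text{if } \abs{\omega-\omega_k}>\varepsilon_A \text{ for all } k\in I_A .
\end{align*}
\item $B\in\Lin(\C^p,X)$ and $C\in\Lin(X,\C^p)$ satisfy $\ran(B)\subset\ran((i\omega_k-A)^\beta)$ and $\ran(C^*)\subset\ran((-i\omega_k-A^*)^\gamma)$ for all $k\in I_A$.
\end{enumerate}
\end{assumption}

The following is the main theorem of~\cite{Pau14}.

\begin{theorem}[Paunonen]\label{thm:strong}
Suppose that Assumption~\ref{ass} holds with $\alpha=\beta+\gamma$. There is $\delta>0$, independent of $B$ and $C$, such that $S(t)$ is strongly stable whenever
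\begin{equation}\label{eq:small}
\norm{B},\ \norm{C},\ \norm{(i\omega_k-A)^{-\beta}B},\ \norm{(-i\omega_k-A^*)^{-\gamma}C^*}<\delta
\qquad (k\in I_A).
\end{equation}
In that case $\sigma(A+BC)\cap i\R=\sigma_c(A+BC)\cap i\R\subset\{i\omega_k\}_{k\in I_A}$, and
\[
\sup_{0<\abs{\omega-\omega_k}\le\varepsilon_A}\abs{\omega-\omega_k}^\alpha\norm{R(i\omega,A+BC)}<\infty
\qquad(k\in I_A).
\]
\end{theorem}

Our argument also proves the second result of~\cite{Pau14}. A bounded semigroup $T(t)$ on $X$ is \emph{polynomially stable with exponent} $\alpha>0$ if $i\R\subset\rho(A)$ and $\norm{T(t)A^{-1}}\lesssim t^{-1/\alpha}$ for $t>0$.

\begin{theorem}[Paunonen]\label{thm:pol}
Let $T(t)$ be polynomially stable with exponent $\alpha>0$, and let $\beta,\gamma\ge0$ with $\beta+\gamma\ge\alpha$. There is $\delta>0$ such that $S(t)$ is polynomially stable with exponent $\alpha$ for all $B\in\Lin(\C^p,X)$ and $C\in\Lin(X,\C^p)$ with $\ran(B)\subset\Dom((-A)^\beta)$, $\ran(C^*)\subset\Dom((-A^*)^\gamma)$, $\norm{(-A)^\beta B}<\delta$ and $\norm{(-A^*)^\gamma C^*}<\delta$.
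\end{theorem}

\section{Perturbation of the Spectrum}\label{sec:spec}

An operator $L$ is \emph{sectorial} if $(-\infty,0)\subset\rho(L)$ and $\sup_{r>0}\norm{r(r+L)^{-1}}<\infty$. This holds when $-L$ generates a bounded semigroup, and it passes to $I+L$ and, for injective $L$, to $L^{-1}$. We use two standard facts from~\cite{Haa06}.

\begin{itemize}
\item[(F1)] Let $\Phi\in\Lin(X)$ be sectorial. Its powers $\Phi^s$, $s\ge0$, are bounded and commute with every bounded operator that commutes with $\Phi$. They satisfy $\Phi^0=I$, $\Phi^{r+s}=\Phi^r\Phi^s$, $(\Phi^s)^*=(\Phi^*)^s$, and the moment inequality~\cite[Prop.~6.6.4]{Haa06}
\[
\norm{\Phi^su}\lesssim\norm{u}^{1-s/\alpha}\norm{\Phi^\alpha u}^{s/\alpha},
\qquad u\in X,\quad 0\le s\le\alpha,\quad\alpha>0 .
\]
Factors with exponent zero are read as $1$.
\item[(F2)] If $G$ is sectorial and $s\ge0$, then $\Dom((I+G)^s)=\Dom(G^s)$~\cite[Prop.~3.1.9]{Haa06}. By the Closed Graph Theorem, $\norm{(I+G)^su}\lesssim\norm{u}+\norm{G^su}$ on this domain.
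\end{itemize}

We formulate the resolvent comparison so that it applies to both theorems.

\begin{lemma}\label{lem:comp}
Let $A$ generate a bounded semigroup on $X$, let $B\in\Lin(\C^p,X)$ and $C\in\Lin(X,\C^p)$, and let $\alpha=\beta+\gamma>0$ with $\beta,\gamma\ge0$. Let $(\Phi_k)$ be a finite nonempty family of bounded sectorial operators that commute with the resolvent of $A$. Suppose that for some $M_1>0$
\begin{equation}\label{eq:cancel}
\min_k\,\norm{\Phi_k^\alpha R_\lambda}\le M_1\qquad(\lambda\in\Lambda),
\end{equation}
and that for each $k$ there are bounded operators $B_k$ and $C_k$ with
\begin{equation}\label{eq:factor}
B=\Phi_k^\beta B_k,\qquad C=C_k\Phi_k^\gamma,\qquad M_1\norm{B_k}\norm{C_k}\le\tfrac12 .
\end{equation}
Then $\Lambda\subset\rho(A+BC)$, and there are finitely many vectors $b_j,c_j\in X$ such that
\begin{align}
\norm{R(\lambda,A+BC)x}^2&\lesssim\norm{R_\lambda x}^2+\sum_j\norm{R_\lambda b_j}^2,\label{eq:dom}\\
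\norm{R(\lambda,A+BC)^*y}^2&\lesssim\norm{R_\lambda^*y}^2+\sum_j\norm{R_\lambda^*c_j}^2\label{eq:domadj}
\end{align}
for all $\lambda\in\Lambda$ and $\norm{x},\norm{y}\le1$. In particular $\norm{R(\lambda,A+BC)}\lesssim\norm{R_\lambda}$ on $\Lambda$.
\end{lemma}

\begin{proof}
Given $\lambda\in\Lambda$, choose $k$ with $\norm{\Phi_k^\alpha R_\lambda}\le M_1$. Then $CR_\lambda B=C_k\Phi_k^\alpha R_\lambda B_k$ has norm at most $1/2$. Hence $I-BCR_\lambda$ has the inverse $I+B(I-CR_\lambda B)^{-1}CR_\lambda$. Since $\lambda-A-BC=(I-BCR_\lambda)(\lambda-A)$, we obtain $\lambda\in\rho(A+BC)$ and
\[
\norm{R(\lambda,A+BC)x}\le\norm{R_\lambda x}+2\norm{R_\lambda B}\,\norm{CR_\lambda x}.
\]
By (F1) and the choice of $k$, we have $\norm{\Phi_k^sR_\lambda v}\lesssim\norm{R_\lambda v}^{1-s/\alpha}\norm{v}^{s/\alpha}$ for $s\in\{\beta,\gamma\}$ and $v\in X$. For $\norm{x}\le1$ this gives
\[
\norm{R_\lambda B}=\norm{\Phi_k^\beta R_\lambda B_k}\lesssim\norm{R_\lambda B_k}^{\gamma/\alpha},
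\qquad
\norm{CR_\lambda x}\lesssim\norm{\Phi_k^\gamma R_\lambda x}\lesssim\norm{R_\lambda x}^{\beta/\alpha}.
\]
The two exponents add up to $1$, so
\[
\norm{R(\lambda,A+BC)x}\lesssim\max\{\norm{R_\lambda x},\norm{R_\lambda B_k}\}.
\]
The constant can be taken independent of $k$ because the family is finite. If $(e_l)$ is the standard basis of $\C^p$, then $\norm{R_\lambda B_k}^2\le\sum_l\norm{R_\lambda B_ke_l}^2$. Thus~\eqref{eq:dom} holds when $(b_j)$ lists the vectors $B_ke_l$ for all $k$ and $l$.

The hypotheses remain true when $(A,B,C,\Phi_k,\beta,\gamma)$ is replaced by $(A^*,C^*,B^*,\Phi_k^*,\gamma,\beta)$. For these data, \eqref{eq:dom} at the point $\bar\lambda$ is~\eqref{eq:domadj}.
\end{proof}

\begin{lemma}\label{lem:hyp}
Suppose that Assumption~\ref{ass} holds with $\alpha=\beta+\gamma$. There is $\delta>0$, independent of $B$ and $C$, such that~\eqref{eq:small} implies the hypotheses of Lemma~\ref{lem:comp}.
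\end{lemma}

\begin{proof}
By the Uniform Boundedness Principle, $M=\sup_{t\ge0}\norm{T(t)}$ is finite. For $k\in I_A$ put
\[
L_k=i\omega_k-A,\qquad \Phi_k=L_k(I+L_k)^{-1}=I-R(1+i\omega_k,A).
\]
By~\eqref{eq:inj}, the bounded operator $\Phi_k$ is the inverse of $I+L_k^{-1}$, so it is sectorial. Likewise $\Phi_k^*$ is the inverse of $I+(L_k^*)^{-1}$. (If $I_A$ is empty, use instead the single operator $\Phi_0=I$, with $B_0=B$ and $C_0=C$.)

We first prove~\eqref{eq:cancel} for $\lambda=i\omega\in\Lambda$. If $\abs{\omega-\omega_k}>\varepsilon_A$ for all $k$, it follows from $\norm{R_{i\omega}}\le M_A$. Otherwise choose $k$ such that $z=i(\omega-\omega_k)$ satisfies $0<\abs{z}\le\varepsilon_A$. Let $\norm{x}\le1$ and $u=R_{i\omega}x$. Then $\abs{z}^\alpha\norm{u}\le M_A$ and $L_ku=x-zu$, so
\[
\Phi_k^\alpha u=(I+L_k)^{-1}\Phi_k^{\alpha-1}(x-zu).
\]
The moment inequality with $s=\alpha-1$ shows that $N=\norm{\Phi_k^\alpha u}$ satisfies
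\[
N\lesssim1+\abs{z}\,\norm{u}^{1/\alpha}N^{1-1/\alpha}\lesssim1+N^{1-1/\alpha}.
\]
Since $1-1/\alpha<1$, it follows that $N\lesssim1$, as required.

For $\xi>0$ and $\omega\notin\{\omega_k\}$ we have $R_{\xi+i\omega}=R_{i\omega}(I-\xi R_{\xi+i\omega})$, and the last factor has norm at most $1+M$. This proves~\eqref{eq:cancel} on a dense subset of $\Lambda$, and by continuity on all of $\Lambda$. The constant $M_1$ does not involve $B$ or $C$.

Finally, apply (F2) to $G=L_k^{-1}$ and to $G=(L_k^*)^{-1}$. It shows that $B_k=\Phi_k^{-\beta}B$ and $C_k=((\Phi_k^*)^{-\gamma}C^*)^*$ are well defined, and that under~\eqref{eq:small} their norms are at most $K\delta$, where $K$ depends only on $A$, $\beta$ and $\gamma$. So~\eqref{eq:factor} holds as soon as $M_1K^2\delta^2\le1/2$.
\end{proof}

\section{Preservation of Strong Stability}\label{sec:stab}

We pass from resolvents to orbits by the Paley--Wiener Theorem~\cite[Thm.~1.8.3]{ABHN}. It states that a holomorphic function $F:\C^+\to X$ is the Laplace transform of some $f\in L^2(0,\infty;X)$ if and only if $\sup_{a>0}\int_\R\norm{F(a+i\eta)}^2\,d\eta$ is finite, and that this supremum then equals $2\pi\norm{f}_{L^2}^2$.

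\begin{lemma}\label{lem:orbit}
Under the hypotheses of Lemma~\ref{lem:comp}, for $t>0$ and $\norm{x}\le1$,
\begin{equation}\label{eq:orbit}
\norm{S(t)x}^2\lesssim\int_0^\infty e^{-2r}g_x(tr)\,dr,
\qquad\text{where}\quad g_x(s)=\norm{T(s)x}^2+\sum_j\norm{T(s)b_j}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi>0$. For $v\in X$, the function $\lambda\mapsto R_{\xi+\lambda}v$ is the Laplace transform of the square integrable function $e^{-\xi s}T(s)v$. By~\eqref{eq:dom} and the Paley--Wiener Theorem, $\lambda\mapsto R(\xi+\lambda,A+BC)x$ is therefore the Laplace transform of some $f$ with $\norm{f}_{L^2}^2\lesssim\int_0^\infty e^{-2\xi s}g_x(s)\,ds$. For large $\operatorname{Re}\lambda$ it is also the transform of $e^{-\xi s}S(s)x$, so $f(s)=e^{-\xi s}S(s)x$ almost everywhere by uniqueness of Laplace transforms. Taking $\xi=1/t$, we get
\[
\frac1t\int_0^t\norm{S(s)x}^2\,ds\le\frac{e^2}{t}\norm{f}_{L^2}^2\lesssim\int_0^\infty e^{-2r}g_x(tr)\,dr .
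\]
By~\eqref{eq:domadj} the same argument applies to the adjoint semigroups. As $T(s)^*$ is bounded, it gives $t^{-1}\int_0^t\norm{S(s)^*y}^2\,ds\lesssim1$ for $\norm{y}\le1$. Now
\[
\iprod{S(t)x}{y}=\frac1t\int_0^t\iprod{S(s)x}{S(t-s)^*y}\,ds ,
\]
and~\eqref{eq:orbit} follows from the Cauchy--Schwarz inequality on taking the supremum over $\norm{y}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Take $\delta$ from Lemma~\ref{lem:hyp}, so that Lemmas~\ref{lem:comp} and~\ref{lem:orbit} apply. Since $T(t)$ is strongly stable, $g_x$ is bounded and tends to zero at infinity. Dominated convergence in~\eqref{eq:orbit} gives $S(t)x\to0$, so $S(t)$ is strongly stable.

By~\eqref{eq:inj} applied to $S(t)$, every imaginary spectral point of $A+BC$ lies in $\sigma_c(A+BC)$. Each of these points is one of the $i\omega_k$, because $\Lambda\subset\rho(A+BC)$. The growth estimate follows from $\norm{R(i\omega,A+BC)}\lesssim\norm{R(i\omega,A)}$ and Assumption~\ref{ass}.
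\end{proof}

\section{Preservation of Polynomial Stability}\label{sec:pol}

As in~\cite{Pau14}, we use here a result of Borichev and Tomilov~\cite[Lem.~2.3, Thm.~2.4]{BT10}. For a bounded semigroup on a Hilbert space with $i\R\subset\rho(A)$, the following are equivalent: polynomial stability with exponent $\alpha$; the estimate $\norm{R(i\omega,A)}=O(\abs{\omega}^\alpha)$ as $\abs{\omega}\to\infty$; and boundedness of $(-A)^{-\alpha}R(\lambda,A)$ on $\C^+$.

\begin{proof}[Proof of Theorem~\ref{thm:pol}]
The operator $\Phi_0=(-A)^{-1}$ is bounded and sectorial. Since $\beta+\gamma\ge\alpha$, there is $M_1>0$ with $\norm{\Phi_0^{\beta+\gamma}R_\lambda}\le M_1$ on $\C^+$, and by continuity on $\Lambda=\overline{\C^+}$. Put $\delta=(2M_1)^{-1/2}$, $B_0=(-A)^\beta B$ and $C_0=((-A^*)^\gamma C^*)^*$. Then Lemmas~\ref{lem:comp} and~\ref{lem:orbit} apply with $\beta+\gamma$ in the role of $\alpha$. They show that $S(t)$ is bounded, that $i\R\subset\rho(A+BC)$, and that
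\[
\norm{R(i\omega,A+BC)}\lesssim\norm{R(i\omega,A)}=O(\abs{\omega}^\alpha).
\]
Hence $S(t)$ is polynomially stable with exponent $\alpha$.
\end{proof}

\section{Conclusions}

Both robustness theorems of~\cite{Pau14} follow from the comparison~\eqref{eq:dom} and its adjoint. The argument also gives the quantitative estimate~\eqref{eq:orbit}, which bounds each perturbed orbit by averages of finitely many unperturbed ones.

\end{document}
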